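\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newcommand{\kk}{{}^\kappa\kappa}
\newcommand{\kt}{{}^\kappa 2}
\newcommand{\lk}{{}^{<\kappa}\kappa}
\newcommand{\Sig}[1]{\mathbf{\Sigma}^0_{#1}(\kappa)}
\newcommand{\Pii}[1]{\mathbf{\Pi}^0_{#1}(\kappa)}
\newcommand{\LSR}{\mathsf{LSR}}
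\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Dk}{\mathsf{D}_\kappa}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\task}{\operatorname{task}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\leqW}{\leq_{\mathsf W}}

\begin{document}

\title[The Louveau--Saint Raymond dichotomy for generalized Baire spaces]
{The Louveau--Saint Raymond dichotomy\\ for generalized Baire spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Louveau--Saint Raymond dichotomy for disjoint subsets $X,Y$ of the Baire space says that either a $\mathbf\Sigma^0_\alpha$ set separates $X$ from $Y$, or every $\mathbf\Pi^0_\alpha$ set reduces continuously to $(X,Y)$. Schlicht and Szir\'aki showed that the case $\alpha=2$ is consistent for the generalized Baire space $\kk$ of a regular uncountable cardinal $\kappa$. We treat all levels $1\leq\alpha<\kappa^+$.
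\begin{enumerate}
\item If an inaccessible cardinal is L\'evy collapsed to $\kappa^+$, then the dichotomy holds at every level for all subsets of $\kk$ that are definable from a $\kappa$-sequence of ordinals.
\item In $\ZFC$ with $\kappa^{<\kappa}=\kappa$, a $\kappa$-Borel set is $\mathbf\Pi^0_\alpha$-hard if and only if no ${<}\kappa$-closed forcing makes it $\mathbf\Sigma^0_\alpha$.
\end{enumerate}
In the model in (1), every proper $\mathbf\Sigma^0_\alpha$ or $\mathbf\Pi^0_\alpha$ set is therefore complete. The same holds for all transfinite difference classes and, more generally, for all classes described by well-founded schemes. Completeness fails in $L$ at every level $\alpha\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much does the Borel class of a set reveal about the set? Wadge showed that any subset of the Baire space in $\mathbf\Pi^0_\alpha\setminus\mathbf\Sigma^0_\alpha$ is $\mathbf\Pi^0_\alpha$-complete, so that there is only one such set up to continuous reducibility \cite{Wad83}. At the second level, this goes back to Hurewicz \cite{Hur28}, whose theorem was extended to pairs of sets by Kechris, Louveau and Woodin \cite{KLW87}. Louveau and Saint Raymond then proved that for every $\alpha\geq1$ and all disjoint analytic sets $X,Y$, either a $\mathbf\Sigma^0_\alpha$ set separates $X$ from $Y$ or all $\mathbf\Pi^0_\alpha$ sets reduce to $(X,Y)$ \cite{LSR87}. They also treated arbitrary Borel Wadge classes \cite{LSR88}. These proofs rest on the determinacy of games. Later proofs use representations of Borel sets by towers of tree orders, also known as true stages \cite{DSR07,DGHT24}.

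We study this problem for the space $\kk$, where $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. The $\kappa$-Borel sets again form a proper hierarchy, now of length $\kappa^+$ \cite{FHK14,AM22}; see \cite{ACMP25,Cha26} for recent work on it. However, games of length $\kappa$ with clopen payoff sets need not be determined, and classical dichotomies can fail, as was recently shown for the $G_0$-dichotomy \cite{CS26}. Bergfalk, Chodounsk\'y, Guzm\'an and Hru\v s\'ak asked whether proper $\Sig2$ sets are complete. Schlicht and Szir\'aki obtained the consistency of a positive answer from their open dihypergraph dichotomy \cite[Section~6.2]{SS23}. That dichotomy concerns covers by closed sets, and the higher Borel classes are not considered there. To our knowledge, the consistency of a positive answer was open at each level $\alpha\geq3$.

We solve this problem for all levels at once. A set $S$ \emph{separates} $X$ from $Y$ if $X\subseteq S$ and $S\cap Y=\emptyset$. A map $f:\kk\to\kk$ \emph{reduces} $P$ to $(X,Y)$ if $f(P)\subseteq X$ and $f(\kk\setminus P)\subseteq Y$.

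\begin{definition}
For disjoint $X,Y\subseteq\kk$ and $1\leq\alpha<\kappa^+$, consider the statement:
\begin{quotation}
$\LSR^\alpha_\kappa(X,Y)$: Either some $\Sig\alpha$ set separates $X$ from $Y$, or every $\Pii\alpha$ subset of $\kk$ has a continuous reduction to $(X,Y)$.
\end{quotation}
\end{definition}

As in \cite{SS23}, we write $\Dk$ for the class of sets definable from a $\kappa$-sequence of ordinals. It contains all $\kappa$-Borel and all $\kappa$-analytic sets.

\begin{theorem}\label{thm:borel}
Let $\kappa$ be regular and uncountable, let $\lambda>\kappa$ be inaccessible and let $G$ be $\Col(\kappa,{<}\lambda)$-generic over $V$. In $V[G]$, suppose that $X,Y\in\Dk$ are disjoint subsets of $\kk$ and $1\leq\alpha<\kappa^+$.
\begin{enumerate}
\item\label{borel1} $\LSR^\alpha_\kappa(X,Y)$ holds.
\item\label{borel2} If $\alpha\geq3$, then the reductions in the second option can be chosen to map $\kt$ homeomorphically onto a closed set.
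\end{enumerate}
\end{theorem}

Part \ref{borel1} is a special case of a dichotomy that also covers finer classes. We describe these by families of sets indexed by a well-founded relation, in the spirit of Selivanov's families indexed by labelled trees \cite{Sel22}.

\begin{definition}
A \emph{scheme} $\T$ consists of a set $I$ of size at most $\kappa$, a well-founded relation $\prec$ on $I$, a \emph{root} $r\in I$ such that $r\prec n$ holds for no $n$, and \emph{levels} $1\leq\alpha_n<\kappa^+$ for $n\neq r$.\footnote{We do not assume that $\prec$ is transitive.} A \emph{$\T$-family} is a sequence $\langle S_n:n\in I\rangle$ with $S_r=\kk$ and $S_n\in\Sig{\alpha_n}$ for $n\neq r$. Its \emph{pieces} are the sets
\[
S_n^*:=S_n\setminus\bigcup_{m\prec n}S_m.
\]
For a sequence $\bar X=\langle X_n:n\in I\rangle$ of subsets of $\kk$, consider the statement:
\begin{quotation}
$\LSR^\T_\kappa(\bar X)$: Either there is a $\T$-family with $S^*_n\cap X_n=\emptyset$ for all $n\in I$, or for every $\T$-family $\langle S_n:n\in I\rangle$ there is a continuous $f:\kk\to\kk$ such that
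\begin{equation}\label{eq:red}
\forall x\in\kk\ \ \exists n\in I\ \ \big(x\in S_n^*\text{ and }f(x)\in X_n\big).
\end{equation}
\end{quotation}
\end{definition}

Our main result is proved in Sections~\ref{sec:debates} and~\ref{sec:main}.

\begin{theorem}\label{thm:main}
In the model $V[G]$ of Theorem~\ref{thm:borel}, $\LSR^\T_\kappa(\bar X)$ holds for every scheme $\T$ and every sequence $\bar X=\langle X_n:n\in I\rangle$ of subsets of $\kk$ in $\Dk$.
\end{theorem}

The outline of the proof comes from \cite{SS23}. One first tries to obtain the first option using only sets that are coded in an intermediate model. If this fails, one gets names whose evaluations along a tree of generic filters yield the second option. The Nice Quotient Lemma of \cite{SS23} guarantees that these evaluations belong to the given definable sets.

To reach higher levels, we replace the tree of possible values of a name by back-and-forth relations between names. A reduction must now switch between different names as its guess about the input changes. The difficulty lies at limit stages. To continue there, we need cofinally many of the earlier conditions to form a decreasing sequence in a single forcing. We achieve this in Section~\ref{sec:debates} by organizing the guesses as a \emph{debate} in the sense of Coquand's game semantics of classical arithmetic \cite{Coq95}.

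The proof also determines the hard $\kappa$-Borel sets without any use of large cardinals. In the next result, proved in Section~\ref{sec:variants}, a $\kappa$-Borel set is interpreted in generic extensions via a fixed code.

\begin{theorem}\label{thm:zfc}
Suppose that $\kappa=\kappa^{<\kappa}$ is uncountable, $1\leq\alpha<\kappa^+$ and $A\subseteq\kk$ is $\kappa$-Borel. The following are equivalent.
\begin{enumerate}
\item\label{zfc1} $A$ is $\Pii\alpha$-hard.
\item\label{zfc2} $A$ is not $\Sig\alpha$ in any extension by ${<}\kappa$-closed forcing.
\item\label{zfc3} $A$ is not $\Sig\alpha$ in extensions by $\Col(\kappa,\beth_\alpha(\kappa))$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:variants} further contains two counterexamples. If $V=L$, then there are incomplete proper $\Pii\alpha$ sets for all $\alpha\geq2$. Moreover, Wadge's lemma for arbitrary $\kappa$-Borel sets is refutable in $\ZFC$. In Section~\ref{sec:app}, we derive the part of Wadge's theory that does hold in $V[G]$. It includes the following.

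\begin{corollary}\label{cor:intro}
In the model $V[G]$ of Theorem~\ref{thm:borel}, let $\Gamma$ be one of $\Sig\alpha$, $\Pii\alpha$ and $D_\theta(\Sig\alpha)$, where $1\leq\alpha,\theta<\kappa^+$. Then every set in $\Gamma$ whose complement is not in $\Gamma$ is $\Gamma$-complete.
\end{corollary}

\section{Preliminaries}

\subsection{Notation}

The basic open subsets of $\kk$ are the sets $N_s=\{x\in\kk:s\subseteq x\}$ for $s\in\lk$. It is convenient to let $\Pii0$ consist of these sets and $\emptyset$. For $1\leq\alpha<\kappa^+$, the $\Sig\alpha$ sets are the unions of $\kappa$ many sets from $\bigcup_{\beta<\alpha}\Pii\beta$, and the $\Pii\alpha$ sets are their complements. For a $\kappa$-Borel set $P$, let $\rho(P)$ be the least $\beta$ with $P\in\Pii\beta$.

Write $A\leqW B$ if $A=f^{-1}(B)$ for some continuous $f:\kk\to\kk$. A set $B$ is \emph{$\Gamma$-hard} if $A\leqW B$ for all $A\in\Gamma$, and \emph{$\Gamma$-complete} if in addition $B\in\Gamma$. The class of complements of sets in $\Gamma$ is denoted by $\check\Gamma$. For an order preserving map $\iota:\lk\to\lk$, let $[\iota](x):=\bigcup_{\xi<\kappa}\iota(x\restr\xi)$. Every continuous function on $\kk$ has this form.

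We use the following standard facts about $\kappa$-Borel codes.\footnote{See \cite{AM22} for universal sets, \cite{FHK14} for codes and \cite[Section~7]{Luc12} for $\mathbf\Sigma^1_1(\kappa)$-absoluteness. In \ref{f:tree}, a branch lists the truth values of all subcodes, together with witnesses for the unions.} A \emph{closed extension} is a generic extension by a ${<}\kappa$-closed forcing, possibly the trivial one.

\begin{fact}\label{fact:borel}\
\begin{enumerate}
\item\label{f:univ} For $1\leq\alpha<\kappa^+$, there is a code for a $\Sig\alpha$ set $\mathcal U_\alpha\subseteq\kk\times\kk$ such that in every closed extension, each $\Sig\alpha$ set equals $\{x:(y,x)\in\mathcal U_\alpha\}$ for some $y$.
\item\label{f:tree} For every code of a $\kappa$-Borel set $A$, there is a tree $T$ on $\kappa\times\kappa$ such that in every closed extension, $A$ is the projection of the set $[T]$ of branches of length $\kappa$.
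\item\label{f:abs} A $\kappa$-Borel code that defines all of $\kk$ does so in every closed extension.
\end{enumerate}
\end{fact}

\subsection{Schemes}

The pieces of a $\T$-family cover $\kk$, since $\prec$ is well-founded. For $\chi:I\to2$, let $\Gamma(\T,\chi)$ be the class of all $A\subseteq\kk$ for which there is a $\T$-family with $S_n^*\subseteq A$ whenever $\chi(n)=1$ and $S_n^*\cap A=\emptyset$ whenever $\chi(n)=0$. Such a set is a union of pieces, so it is $\kappa$-Borel.

\begin{example}\label{ex:schemes}\
\begin{enumerate}
\item\label{ex:two} Let $\T_\alpha$ have two nodes $m\prec r$, with $\alpha_m=\alpha$. If $X_r=X$ and $X_m=Y$, then $\LSR^{\T_\alpha}_\kappa(\bar X)$ is the statement $\LSR^\alpha_\kappa(X,Y)$. The two non-constant maps $\chi$ yield the classes $\Sig\alpha$ and $\Pii\alpha$.
\item Let $I=\theta+1$ with the usual order, root $\theta$ and all levels equal to $\alpha$. Let $\chi(\xi)=1$ if and only if $\xi$ and $\theta$ have different parity. Then $\Gamma(\T,\chi)$ is the difference class $D_\theta(\Sig\alpha)$.
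\end{enumerate}
\end{example}

\begin{lemma}\label{lem:excl}
The two options in $\LSR^\T_\kappa(\bar X)$ cannot both hold.
\end{lemma}
\begin{proof}
Fix continuous maps $y\mapsto(y)_n$ on $\kk$ such that every $I$-sequence in $\kk$ has the form $\langle(y)_n:n\in I\rangle$. Define a $\T$-family by $S_n:=\{y:((y)_n,y)\in\mathcal U_{\alpha_n}\}$ for $n\neq r$. Suppose that $f$ is continuous and satisfies \eqref{eq:red} for this family, and that $\langle R_n:n\in I\rangle$ witnesses the first option. Choose $y$ such that $f^{-1}(R_n)$ is the section of $\mathcal U_{\alpha_n}$ at $(y)_n$ for all $n\neq r$. Then $y\in S_n\Leftrightarrow f(y)\in R_n$ for all $n$, and hence $y\in S^*_n\Leftrightarrow f(y)\in R^*_n$ for all $n$. This contradicts \eqref{eq:red} at $y$.
\end{proof}

\subsection{Forcing}

In this subsection, $\lambda>\kappa$ is inaccessible, $\PP_\gamma:=\Col(\kappa,{<}\gamma)$ for $\gamma\leq\lambda$, $G$ is $\PP_\lambda$-generic over $V$ and $G_\gamma:=G\cap\PP_\gamma$. The forcing $\Add(\kappa,1)$ is $\lk$ ordered by reverse inclusion. The next facts are standard; see \cite[Section~2.4]{SS23}.

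\begin{fact}\label{fact:forcing}\
\begin{enumerate}
\item\label{f:levy} $\PP_\lambda$ is homogeneous and has the $\lambda$-c.c. For $\gamma<\lambda$, $V[G]$ is a $\PP_\lambda$-generic extension of $V[G_\gamma]$, and $\PP_\gamma\times\PP_\lambda$ is equivalent to $\PP_\lambda$.
\item\label{f:cohen} Any non-atomic ${<}\kappa$-closed forcing of size $\kappa$ has a dense subset isomorphic to the set of conditions of successor length in $\Add(\kappa,1)$.
\end{enumerate}
\end{fact}

For uncountable $\kappa$, $V[G]$ need not be a $\PP_\lambda$-generic extension of $V[x]$ for a given $x\in\kk$. The following result from \cite[Sections~4.1.3 and~4.3]{SS23} provides a tree all of whose branches have this property. It builds on \cite{Sch17}.

\begin{lemma}[Nice Quotient Lemma, Schlicht--Szir\'aki]\label{lem:nql}
In $V[G]$, let $\delta<\lambda$ and let $s:\lk\times\kappa\to\lk$ satisfy $u\subseteq s(u,i)$ for all $u$ and $i$. Then there is a map $h:\lk\to\lk$ that preserves $\subsetneq$, with $s(h(t),i)\subsetneq h(t\conc\langle i\rangle)$ for all $t$ and $i$, such that for every $x$ in the range of $[h]$:
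\begin{enumerate}
\item $x$ is $\Add(\kappa,1)$-generic over $V[G_\delta]$, and
\item $V[G]$ is a $\PP_\lambda$-generic extension of $V[G_\delta][x]$.
\end{enumerate}
\end{lemma}

We need it in the following form.

\begin{lemma}\label{lem:tree}
Let $\QQ$ be a non-atomic ${<}\kappa$-closed forcing of size ${<}\lambda$ in $V$. In $V[G]$, there is an order reversing map $k:\lk\to\QQ$ with the following properties.
\begin{enumerate}
\item\label{tree1} For every $t$ and every $q\leq k(t)$, there is $i<\kappa$ with $k(t\conc\langle i\rangle)\leq q$.
\item\label{tree2} For every $y\in\kk$, the conditions $k(y\restr\xi)$ for $\xi<\kappa$ generate a $\QQ$-generic filter $g$ over $V$, and $V[G]$ is a $\PP_\lambda$-generic extension of $V[g]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\delta<\lambda$ such that $|\QQ|=\kappa$ in $V[G_\delta]$. Let $j\in V[G_\delta]$ be an isomorphism from the conditions of successor length in $\Add(\kappa,1)$ onto a dense subset of $\QQ$. Let $\langle s(u,i):i<\kappa\rangle$ list all extensions of $u\conc\langle0\rangle$. Take $h$ as in Lemma~\ref{lem:nql} and let $k(t):=j(h(t)\conc\langle0\rangle)$. Then $k$ is order reversing.

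For \ref{tree1}, choose $u$ with $j(u)\leq q$. Then $u$ extends $h(t)\conc\langle0\rangle$, so $u=s(h(t),i)$ for some $i$, and $k(t\conc\langle i\rangle)\leq j(u)$.

For \ref{tree2}, note that $g$ is the filter that corresponds to $x:=[h](y)$ under $j$. Thus $g$ is generic over $V[G_\delta]$ and $V[G_\delta][x]=V[g][G_\delta]$. By the product lemma, $V[G]$ is a $\PP_\delta\times\PP_\lambda$-generic extension of $V[g]$. Now apply Fact~\ref{fact:forcing}~\ref{f:levy} in $V[g]$.
\end{proof}

\section{Debates and reductions}\label{sec:debates}

This section is purely combinatorial. Subsection~\ref{sub:debates} analyzes limit stages of debates. In Subsection~\ref{sub:red}, we use debates to turn back-and-forth relations into continuous reductions.

\subsection{Debates of transfinite length}\label{sub:debates}

Debates of length at most $\omega$ are essentially Coquand's interaction sequences \cite{Coq95}, and Lemma~\ref{lem:views}~\ref{v:lim} is a transfinite form of his analysis of infinite sequences of this kind. Transfinite plays with backtracking also appear in \cite{BdL09}. We give a self-contained treatment.

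\begin{definition}
Let $1\leq\theta\leq\kappa$. A \emph{pointer sequence} with last stage $\theta$ is a pair $(C,p)$ with the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\{0,1\}\subseteq C\subseteq\theta+1$, and all nonzero elements of $C$ are successor ordinals. The elements of $C$ are called \emph{claims}.
\item $p:C\setminus\{0\}\to C$ satisfies $p(a)<a$, and $p(a)=0$ only for $a=1$. We say that $a$ \emph{answers} $p(a)$.
\item\label{p:wf} There is no infinite sequence of claims each of which answers the previous one.
\end{enumerate}
By \ref{p:wf}, for each $\xi\leq\theta$ there is a unique set $U_\xi\subseteq C\cap(\xi+1)$ such that for all claims $a\leq\xi$,
\begin{equation}\label{eq:U}
a\in U_\xi\ \Longleftrightarrow\ \text{no element of $U_\xi$ answers $a$.}
\end{equation}
The \emph{view} at stage $\xi$ is
\[
B(\xi):=\{\eta\leq\xi:\text{there is no }a\in U_\xi\setminus\{0\}\text{ with }p(a)\leq\eta<a\}.
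\]
The pointer sequence is a \emph{debate} if $p(\xi+1)\in B(\xi)$ whenever $\xi+1\in C$.
\end{definition}

One can think of $U_\xi$ as the set of claims that stand unrefuted at stage $\xi$. Note that $\xi\in B(\xi)$, and that $U_\xi$ and $B(\xi)$ depend only on the stages up to $\xi$. A set $K$ of stages is a \emph{chain} if $\eta\in B(\xi)$ for all $\eta\leq\xi$ in $K$.

\begin{lemma}\label{lem:basic}
The following hold for every pointer sequence.
\begin{enumerate}
\item\label{b:coh} If $\zeta\in B(\xi)$, then $U_\zeta=U_\xi\cap(\zeta+1)$ and $B(\zeta)=B(\xi)\cap(\zeta+1)$.
\item\label{b:chain} If $\delta\leq\theta$ is a limit and $K\subseteq\delta$ is a chain that is cofinal in $\delta$, then $K\subseteq B(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{b:coh}, no element of $U_\xi$ above $\zeta$ answers a claim $a\leq\zeta$. Hence $U_\xi\cap(\zeta+1)$ satisfies \eqref{eq:U} for $\zeta$, so it equals $U_\zeta$. For the same reason, if $\eta\leq\zeta$, then any $a\in U_\xi$ with $p(a)\leq\eta<a$ is at most $\zeta$ and thus lies in $U_\zeta$. The second equation follows.

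For \ref{b:chain}, let $U:=\bigcup_{\zeta\in K}U_\zeta$. By \ref{b:coh}, $U\cap(\zeta+1)=U_\zeta$ for all $\zeta\in K$. Since $\delta$ is not a claim, $U$ satisfies \eqref{eq:U} for $\delta$, so $U=U_\delta$. Suppose that $\eta\in K$, $a\in U_\delta$ and $p(a)\leq\eta<a$. Take $\zeta\in K$ above $a$. Then $a\in U_\zeta$, contradicting $\eta\in B(\zeta)$.
\end{proof}

\begin{lemma}\label{lem:views}
In any debate, $B(0)=\{0\}$, $B(1)=\{1\}$ and the following hold.
\begin{enumerate}
\item\label{v:pass} If $\xi+1$ is not a claim, then $B(\xi+1)=B(\xi)\cup\{\xi+1\}$.
\item\label{v:ans} If $\xi+1$ answers $\zeta+1$, then $B(\xi+1)=B(\zeta)\cup\{\xi+1\}$.
\item\label{v:lim} If $\delta\leq\theta$ is a limit, then $B(\delta)\cap\delta$ is cofinal in $\delta$.
\item\label{v:next} If $\zeta<\eta$ are consecutive elements of a view and $\zeta+1$ is a claim, then $\eta$ is a claim that answers $\zeta+1$.
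\end{enumerate}
\end{lemma}
\begin{proof}
The values of $B(0)$ and $B(1)$ are immediate. In \ref{v:pass}, we have $\xi\in B(\xi+1)$, so Lemma~\ref{lem:basic}~\ref{b:coh} applies.

For \ref{v:ans}, let $a:=\zeta+1$. Since $\xi+1\in U_{\xi+1}$, we have $a\notin U_{\xi+1}$, and $B(\xi+1)$ is disjoint from $[a,\xi]$. By Lemma~\ref{lem:basic}~\ref{b:coh}, it remains to show that $\zeta\in B(\xi+1)$. Otherwise there is $a'\in U_{\xi+1}$ with $p(a')\leq\zeta<a'$. Then $a'$ is neither $a$ nor $\xi+1$, so $a'\in(a,\xi]$. Up to stage $\xi+1$, all answers to claims in $(a,\xi]$ lie in this interval. By induction along the answering relation, $U_\xi$ and $U_{\xi+1}$ therefore agree on $(a,\xi]$. Thus $a'\in U_\xi$ and $p(a')\leq a<a'$. But $a=p(\xi+1)\in B(\xi)$, a contradiction.

For \ref{v:lim}, call $\zeta<\delta$ \emph{sound} if $B(\zeta)\cap C\subseteq U_\delta$. One of $0$ and $1$ belongs to $U_\delta$, and this stage is sound.

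\begin{claim*}
For every sound $\zeta$, there is a sound $\xi>\zeta$ with $\zeta\in B(\xi)$.
\end{claim*}
\begin{proof}
If $\zeta+1$ is not a claim, take $\xi=\zeta+1$. Otherwise $p(\zeta+1)\in B(\zeta)\cap C\subseteq U_\delta$, so $\zeta+1\notin U_\delta$. Hence some $\xi\in U_\delta$ answers $\zeta+1$. Then $\xi<\delta$, and $B(\xi)=B(\zeta)\cup\{\xi\}$ by \ref{v:ans}.
\end{proof}

Suppose that $K$ is a nonempty chain of sound stages without a maximum and $\varepsilon:=\sup K<\delta$. By Lemma~\ref{lem:basic}, $B(\varepsilon)=\{\varepsilon\}\cup\bigcup_{\zeta\in K}B(\zeta)$. So $\varepsilon$ is sound and $K\cup\{\varepsilon\}$ is a chain. Using this and the claim, we recursively obtain a chain that is cofinal in $\delta$. It is contained in $B(\delta)$ by Lemma~\ref{lem:basic}~\ref{b:chain}.

For \ref{v:next}, note that $\zeta=\max(B(\eta)\cap\eta)$ by Lemma~\ref{lem:basic}~\ref{b:coh}. Hence $\eta\neq1$, and $\eta$ is a successor by \ref{v:lim}. If $\eta$ were not a claim, then $\eta=\zeta+1$ by \ref{v:pass}, contrary to the assumption. So $\eta$ is a claim, and it answers $\zeta+1$ by \ref{v:ans}.
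\end{proof}

\subsection{Construction of continuous reductions}\label{sub:red}

Fix a scheme $\T$ and a sequence $\bar X=\langle X_n:n\in I\rangle$ of subsets of $\kk$.

\begin{definition}
A \emph{$\T$-system} for $\bar X$ consists of a partial order $\BB$, a \emph{stem} map $\st:\BB\to\lk$, relations $\sq_\beta$ on $\BB$ for $\beta<\kappa^+$ and downward closed sets $D_n\subseteq\BB$ for $n\in I$ with the following properties.
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item\label{S1} Every nonempty decreasing sequence of length ${<}\kappa$ has a strict lower bound. If $c\leq d$, then $\st(c)\supseteq\st(d)$.
\item\label{S2} Suppose $c\sq_\beta d$. Then $\st(c)\supseteq\st(d)$, and $c'\sq_\beta d$ for all $c'\leq c$. Moreover, for every $\gamma<\beta$ there is $d'\leq d$ with $d'\sq_\gamma c$.
\item\label{S3} $D_r\neq\emptyset$. If $m\prec n$, $c\in D_n$ and $\beta<\alpha_m$, then $d\sq_\beta c$ for some $d\in D_m$.
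\item\label{S4} For every strictly decreasing $\kappa$-sequence in $D_n$, the union of the stems is an element of $X_n$.
\end{enumerate}
The system is \emph{splitting} if every element of $\bigcup_nD_n$ has two extensions with incompatible stems.
\end{definition}

The next theorem is an uncountable relative of Ash and Knight's theorem on pairs of structures \cite{AK90}.

\begin{theorem}\label{thm:red}
If there is a $\T$-system for $\bar X$, then the second option in $\LSR^\T_\kappa(\bar X)$ holds. If the system is splitting, then the functions $f$ can be chosen to map $\kt$ homeomorphically onto a closed set.
\end{theorem}
\begin{proof}
Let $\langle S_n:n\in I\rangle$ be a $\T$-family. For every $n\neq r$ and every $\kappa$-Borel set $P$ with $\rho(P)>0$, fix representations
\[
S_n=\bigcup_{j<\kappa}S_n^j\quad\text{and}\quad\kk\setminus P=\bigcup_{j<\kappa}P^j
\]
with $\rho(S_n^j)<\alpha_n$ and $\rho(P^j)<\rho(P)$. Fix a function $\task$ from $\kappa$ to the set of triples $(0,i,j)$ and $(1,m,j)$, where $i,j<\kappa$ and $m\in I$, that takes each value unboundedly often. All choices below are made with a fixed well-order of $\BB$.

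Given $x\in\kk$, we recursively construct a debate with last stage $\kappa$, together with:
\begin{itemize}
\item a $\kappa$-Borel set $P_a$ for each claim $a\geq1$, standing for the guess that $x\in P_a$;
\item a set of nonzero claims called \emph{entries}, and a node $n_e\in I$ for each entry $e$;
\item conditions $c_\xi\in\BB$ for $1\leq\xi<\kappa$.
\end{itemize}
The following will hold for $1\leq\xi<\kappa$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{i1} $B(\xi)$ contains an entry, and the $\prec$-rank of $n_e$ strictly decreases as $e$ runs through the entries in $B(\xi)$. So $B(\xi)$ has a last entry $e(\xi)$. Let $n(\xi):=n_{e(\xi)}$.
\item\label{i2} $c_\xi\in D_{n(\xi)}$, and $c_\xi<c_\eta$ for all $\eta\in B(\xi)$ with $e(\xi)\leq\eta<\xi$.
\item\label{i3} $\st(c_\eta)\subseteq\st(c_\xi)$ for $1\leq\eta\leq\xi$.
\item\label{i4} If $\xi=\zeta+1\geq2$ is a claim, then $c_\xi\sq_{\rho(P_\xi)}c_\zeta$. If it is an entry, then also $n_\xi\prec n(\zeta)$.
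\item\label{i5} If $\xi$ is a claim and $\rho(P_\xi)=0$, then $x\in P_\xi$.
\end{enumerate}
At each successor stage $\xi+1$, we first determine a condition $d$ and then choose $c_{\xi+1}<d$.

Stage $1$ is an entry with $n_1:=r$ and $P_1:=N_\emptyset$. Here $d$ is any element of $D_r$.

\emph{Successor stages.} Suppose that the construction has reached $\xi\geq1$. We may obtain a \emph{candidate} $P$ from the value of $\task(\otp(B(\xi)\cap\xi))$ in one of two ways.
\begin{itemize}
\item The value is $(0,i,j)$, and the $i$-th element of $B(\xi)$ exists and is a claim $a\geq e(\xi)$ with $\rho(P_a)>0$. Then $P:=P_a^j$.
\item The value is $(1,m,j)$ and $m\prec n(\xi)$. Then $P:=S_m^j$.
\end{itemize}
The candidate is \emph{admissible} if $\rho(P)>0$, or if $P=N_s$ for some $s\subseteq x\restr\xi$.

\smallskip\noindent
\textbf{Case 1.} There is no admissible candidate. Then $\xi+1$ is not a claim, and $d:=c_\xi$.

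\smallskip\noindent
\textbf{Case 2.} The candidate $P=P^j_a$ is admissible. Let $\xi+1$ be a claim that answers $a$ and is not an entry, and let $P_{\xi+1}:=P$. Since $\rho(P_1)=0$, we have $a=\zeta+1$ for some $\zeta\geq1$. By \ref{i2} and \ref{i4}, $c_\xi\leq c_a\sq_{\rho(P_a)}c_\zeta$. By \ref{S2}, we can choose $d\leq c_\zeta$ with $d\sq_{\rho(P)}c_\xi$.

\smallskip\noindent
\textbf{Case 3.} The candidate $P=S^j_m$ is admissible. Let $\xi+1$ be an entry that answers $e(\xi)$, with $n_{\xi+1}:=m$ and $P_{\xi+1}:=P$. By \ref{i2} and \ref{S3}, we can choose $d\in D_m$ with $d\sq_{\rho(P)}c_\xi$.

\smallskip
Conditions \ref{i3}--\ref{i5} hold at $\xi+1$ by construction. For \ref{i1} and \ref{i2}, we use Lemma~\ref{lem:views}. In Cases~1 and~2, the new view is obtained by adding $\xi+1$ to $B(\xi)$ and $B(\zeta)$, respectively. No entry is added, and $c_{\xi+1}$ lies below $c_\xi$ and $c_\zeta$, respectively. In Case~3, write $e(\xi)=\zeta+1$, so that $B(\xi+1)=B(\zeta)\cup\{\xi+1\}$. Either $\zeta=0$ and $\xi+1$ is the only entry in this view, or $m\prec n_{\zeta+1}\prec n(\zeta)$ by \ref{i4}. This gives \ref{i1}. Condition \ref{i2} holds since $e(\xi+1)=\xi+1$.

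\emph{Limit stages.} Let $\delta\leq\kappa$ be a limit. An entry $a>1$ answers an entry, and $n_a\prec n_{p(a)}$. Any other claim $a>1$ satisfies $\rho(P_a)<\rho(P_{p(a)})$. So there is no infinite sequence of successive answers, and we have a debate with last stage $\delta$.

By Lemma~\ref{lem:views}~\ref{v:lim}, $B(\delta)\cap\delta$ is cofinal in $\delta$. By Lemma~\ref{lem:basic}~\ref{b:coh}, its initial segments with a maximum are earlier views. Hence \ref{i1} holds for $\delta$, and the conditions $c_\eta$ for $\eta\in B(\delta)\cap[e(\delta),\delta)$ form a strictly decreasing sequence in $D_{n(\delta)}$. If $\delta<\kappa$, let $c_\delta$ be a strict lower bound of this sequence. Then \ref{i2} holds, and so does \ref{i3}, since the indices are cofinal in $\delta$. This completes the construction.

\smallskip
Let $e:=e(\kappa)$, $n:=n(\kappa)$ and $K:=B(\kappa)\cap[e,\kappa)$. Define
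\[
f(x):=\bigcup_{1\leq\xi<\kappa}\st(c_\xi)=\bigcup_{\eta\in K}\st(c_\eta).
\]
Then $f(x)\in X_n$ by \ref{S4}. Since $c_\xi$ depends only on $x\restr\xi$, the function $f$ is continuous. It remains to show that $x\in S_n^*$.

Suppose that $\zeta\in K$ and $\zeta+1$ is a claim. By Lemma~\ref{lem:views}~\ref{v:next}, the next element $\eta$ of $K$ answers $\zeta+1$. Since $\eta>e$, it is not an entry, so it arose in Case~2. Thus
\begin{equation}\label{eq:refute}
\rho(P_\eta)<\rho(P_{\zeta+1})\quad\text{and}\quad P_\eta\cap P_{\zeta+1}=\emptyset.
\end{equation}
Note also that $B(\zeta)=B(\kappa)\cap(\zeta+1)$ for $\zeta\in K$. Therefore every value of $\task$ is used at unboundedly many $\zeta\in K$.

\begin{claim*}
$x\in P_a$ for every claim $a\in K$.
\end{claim*}
\begin{proof}
Let $a$ be a counterexample with $\rho(P_a)$ minimal, and suppose that it is the $i$-th element of $B(\kappa)$. By \ref{i5}, $\rho(P_a)>0$, so $x\in P_a^j$ for some $j$. At every sufficiently large $\zeta\in K$ where $(0,i,j)$ is used, $P_a^j$ is an admissible candidate. Then $x\in P_{\zeta+1}=P^j_a$. By \eqref{eq:refute}, the next element of $K$ is a counterexample of smaller rank.
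\end{proof}

In particular, $x\in P_e\subseteq S_n$. Suppose that $x\in S^j_m$ for some $m\prec n$ and $j<\kappa$. At every sufficiently large $\zeta\in K$ where $(1,m,j)$ is used, we have $x\in P_{\zeta+1}=S_m^j$. Then \eqref{eq:refute} contradicts the claim. Hence $x\in S_n^*$, as required.

Finally, suppose that the system is splitting. At each stage $\xi+1$, the condition $d$ depends only on $x\restr\xi$. Fix two extensions of $d$ with incompatible stems. Let $c_{\xi+1}$ be the first one if $x(\xi)=0$ and the second one otherwise. The map given by $\iota(\emptyset):=\emptyset$ and $\iota(x\restr\xi):=\st(c_\xi)$ then preserves $\subsetneq$ and incompatibility on ${}^{<\kappa}2$. Any such map induces a homeomorphism from $\kt$ onto a closed set \cite[Section~5.1]{SS23}.
\end{proof}

\section{The dichotomy for definable sets}\label{sec:main}

We now prove Theorems~\ref{thm:borel} and~\ref{thm:main}. We first attach to every name a $\kappa$-Borel set at each level. These sets yield a canonical $\T$-family. If this family does not witness the first option, then we obtain a $\T$-system from the Nice Quotient Lemma. The first two steps are needed again for Theorem~\ref{thm:zfc}, so we carry them out in the following setting.

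\begin{assumptions}\label{ass}
In $V$, $\kappa^{<\kappa}=\kappa$, $\T$ is a scheme, $\PP$ is a ${<}\kappa$-closed forcing and $\mathcal N$ is a set of names. Each $\sigma\in\mathcal N$ is a $\PP(\sigma)$-name for an element of $\kk$, where $\PP(\sigma)$ is a ${<}\kappa$-closed complete subforcing of $\PP$. Moreover, $G$ is $\PP$-generic over $V$, and in $V[G]$:
\begin{itemize}
\item every element of $\kk$ equals $\sigma^G$ for some $\sigma\in\mathcal N$;
\item $\beth_{\alpha_n}(\kappa)^V$ has size $\kappa$ for all $n\neq r$.
\end{itemize}
\end{assumptions}

\subsection{Names and back-and-forth relations}

Work in $V$. For $\sigma\in\mathcal N$, let
\[
\bA_\sigma:=\{(\sigma,q,s):q\in\PP(\sigma),\ s\in\lk,\ q\Vdash s\subseteq\sigma\},
\]
where $(\sigma,q',s')\leq(\sigma,q,s)$ if $q'\leq q$ and $s'\supseteq s$. Let $\st(\sigma,q,s):=s$, and let $\bA$ be the disjoint union of the orders $\bA_\sigma$.

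Each $\bA_\sigma$ is ${<}\kappa$-closed, and its projection to $\PP(\sigma)$ is a surjection that preserves order and incompatibility. So the two forcings are equivalent. In particular, $G^\sigma:=\{(\sigma,q,s)\in\bA_\sigma:q\in G\}$ is an $\bA_\sigma$-generic filter over $V$. The union of its stems is $\sigma^G$.

\begin{definition}
For $a,b\in\bA$, define by recursion on $\beta$ that $a\sq_\beta b$ if $\st(a)\supseteq\st(b)$ and
\[
\forall\gamma<\beta\ \ \forall a'\leq a\ \ \exists b'\leq b\ \ \ b'\sq_\gamma a'.
\]
Write $a\equiv_\beta b$ if $a\sq_\beta b$ and $b\sq_\beta a$.
\end{definition}

\begin{lemma}\label{lem:bf}
The relations $\sq_\beta$ are reflexive and transitive and satisfy \ref{S2}. In $V$, $\equiv_\beta$ has at most $\beth_{\beta+1}(\kappa)$ classes.
\end{lemma}
\begin{proof}
\ref{S2} is immediate from the definition. The rest is proved by induction on $\beta$. For reflexivity, take $b'=a'$. For transitivity, suppose that $a\sq_\beta b\sq_\beta c$, $\gamma<\beta$ and $a'\leq a$. Take $b'\leq b$ with $b'\sq_\gamma a'$ and then $c'\leq c$ with $c'\sq_\gamma b'$. Then $c'\sq_\gamma a'$.

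The $\equiv_\beta$-class of $a$ is determined by $\st(a)$ and the set of all pairs $(\gamma,[a']_{\equiv_\gamma})$ with $\gamma<\beta$ and $a'\leq a$. By induction, these pairs come from a set of size at most $\beth_\beta(\kappa)$.
\end{proof}

In $V[G]$, define for $b\in\bA$ by recursion on $\beta$
\[
F_\beta(b):=N_{\st(b)}\setminus\bigcup\{F_\gamma(a):\gamma<\beta,\ a\in\bA,\text{ there is no $b'\leq b$ with }b'\sq_\gamma a\}.
\]
For $\beta=1$, this is the set of branches of the tree of possible values below $b$, which is used in \cite{SS23}. In general, these sets are forcing analogues of the closures in Louveau's topologies \cite{Lou80}. The idea of counting Borel sets of bounded rank by iterated power sets of the ground model goes back to Stern \cite{Ste84}.

\begin{lemma}\label{lem:F}\
\begin{enumerate}
\item\label{F1} For all $\sigma\in\mathcal N$, we have $\sigma^G\in F_\beta(b)$ if and only if $a\sq_\beta b$ for some $a\in G^\sigma$.
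\item\label{F2} Suppose that $\beta<\alpha_n$ for some $n\neq r$. In $V[G]$, there are at most $\kappa$ many sets of the form $F_\beta(b)$, and each of them is $\Pii\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove \ref{F1} by induction on $\beta$. Let $x:=\sigma^G$.

Suppose that $a\in G^\sigma$ and $a\sq_\beta b$. Then $x\in N_{\st(b)}$. Suppose further that $x\in F_\gamma(d)$, where $\gamma<\beta$. By induction, there is $a'\in G^\sigma$ with $a'\sq_\gamma d$, and we may assume $a'\leq a$. Take $b'\leq b$ with $b'\sq_\gamma a'$. Then $b'\sq_\gamma d$, so the pair $(\gamma,d)$ does not contribute to the union in the definition of $F_\beta(b)$. Hence $x\in F_\beta(b)$.

Conversely, suppose that $x\in F_\beta(b)$, and take $a_0\in G^\sigma$ with $\st(a_0)\supseteq\st(b)$. Call $a$ \emph{bad} if for some $\gamma<\beta$, there is no $b'\leq b$ with $b'\sq_\gamma a$. No $a\in G^\sigma$ is bad, since $x\in F_\gamma(a)$ for all $\gamma<\beta$ by induction and reflexivity. Every $a\leq a_0$ either satisfies $a\sq_\beta b$ or has a bad extension. By genericity, $a\sq_\beta b$ for some $a\in G^\sigma$.

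For \ref{F2}, note that $F_\beta(b)$ depends only on the $\equiv_\beta$-class of $b$ by \ref{F1}. So the first assertion follows from Lemma~\ref{lem:bf} and Assumptions~\ref{ass}. The second one now follows by induction on $\beta$.
\end{proof}

\subsection{Construction of a separating family}

Suppose that $\langle E_n:n\in I\rangle\in V$ is a sequence of downward closed subsets of $\bA$. In $V$, define by recursion along $\prec$
\[
D_n:=\{a\in E_n:\ \forall m\prec n\ \ \forall\beta<\alpha_m\ \ \forall a'\leq a\ \ \exists b\in D_m\ \ b\sq_\beta a'\}.
\]
These sets are downward closed. They satisfy \ref{S3} if $D_r\neq\emptyset$.

\begin{lemma}\label{lem:sep}
Suppose that $D_r=\emptyset$. Then there is a $\T$-family in $V[G]$ such that $\sigma^G\notin S_n^*$ whenever $\sigma\in\mathcal N$ and $G^\sigma$ meets $E_n$.
\end{lemma}
\begin{proof}
Let $S_r:=\kk$, and for $m\neq r$ let
\[
S_m:=\bigcup\{F_\beta(a):\beta<\alpha_m,\ a\in\bA,\text{ there is no $b\in D_m$ with }b\sq_\beta a\}.
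\]
This is a $\T$-family by Lemma~\ref{lem:F}~\ref{F2}. Suppose that $a_0\in G^\sigma\cap E_n$ and $x:=\sigma^G\in S_n^*$.

We first show that $G^\sigma$ meets $D_n$. Call $a$ \emph{bad} if for some $m\prec n$ and $\beta<\alpha_m$, there is no $b\in D_m$ with $b\sq_\beta a$. If $a\in G^\sigma$ were bad, then $x\in F_\beta(a)\subseteq S_m$, contradicting $x\in S_n^*$. Every $a\leq a_0$ either lies in $D_n$ or has a bad extension. By genericity, there is $a_1\in G^\sigma\cap D_n$.

It follows that $n\neq r$. Since $x\in S_n$, there are $\beta<\alpha_n$ and $a\in\bA$ such that $x\in F_\beta(a)$ and no $b\in D_n$ satisfies $b\sq_\beta a$. By Lemma~\ref{lem:F}~\ref{F1}, there is $a_2\in G^\sigma$ with $a_2\sq_\beta a$. A common extension $b$ of $a_1$ and $a_2$ lies in $D_n$ and satisfies $b\sq_\beta a$, a contradiction.
\end{proof}

If $D_r\neq\emptyset$, the main property of a $\T$-system that is still missing is \ref{S4}. We obtain it by passing to another partial order.

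\begin{definition}
Let $\BB$ be a partial order in which all nonempty decreasing sequences of length ${<}\kappa$ have strict lower bounds. An order preserving map $\pi:\BB\to\bA$ is a \emph{cover} if its range is dense in $\bA$, and for all $c\in\BB$ and $a\leq\pi(c)$ there is $c'\leq c$ with $\pi(c')\leq a$.
\end{definition}

Given a cover, we equip $\BB$ with the stems $\st(\pi(c))$, the relations $\pi(c)\sq_\beta\pi(d)$ and the sets $\pi^{-1}(D_n)$.

\begin{lemma}\label{lem:cover}
If $D_r\neq\emptyset$ and $\pi:\BB\to\bA$ is a cover, then $\BB$ satisfies \ref{S1}--\ref{S3}. If $a=\pi(c)$ has two extensions with incompatible stems, then so does $c$.
\end{lemma}
\begin{proof}
Only the existential statements need an argument. In each of them, take a witness in $\bA$ and note that all of its extensions are witnesses as well. By the definition of a cover, some extension has the form $\pi(c')$ for a suitable $c'\in\BB$.
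\end{proof}

\subsection{Definable sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $I\subseteq\kappa$. By the reflection theorem, the definitions of the sets $X_n$ can be combined into a single formula $\varphi$ and a single $\kappa$-sequence $z$ of ordinals with
\[
X_n=\{x\in\kk:\varphi(x,n,z)\}
\]
in $V[G]$. For large enough $\nu<\lambda$, the model $V[G_\nu]$ contains $\T$ and $z$ and satisfies $\kappa^{<\kappa}=\kappa$. By Fact~\ref{fact:forcing}~\ref{f:levy}, we may take it as the ground model $V$.

Let $\psi(x,n)$ state that $\PP_\lambda$ forces $\varphi(\check x,\check n,\check z)$. By homogeneity, if $V[G]$ is a $\PP_\lambda$-generic extension of a model $M\supseteq V$ and $x\in M\cap\kk$, then
\begin{equation}\label{eq:hom}
x\in X_n\ \Longleftrightarrow\ M\models\psi(x,n).
\end{equation}

Let $\PP:=\PP_\lambda$, and let $\mathcal N$ be the set of nice $\PP_\lambda$-names for elements of $\kk$. For $\sigma\in\mathcal N$, let $\PP(\sigma):=\PP_\gamma$ for the least $\gamma>\kappa$ such that $\sigma$ is a $\PP_\gamma$-name. Then $\gamma<\lambda$ by the $\lambda$-c.c. Since $\lambda$ is inaccessible in $V$ and $\alpha_n<\lambda$ for all $n\neq r$, Assumptions~\ref{ass} hold. Let
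\[
E_n:=\{(\sigma,q,s)\in\bA:q\Vdash_{\PP(\sigma)}\psi(\sigma,n)\}.
\]
If $\sigma^G\in X_n$, then $G^\sigma$ meets $E_n$ by \eqref{eq:hom} for $M=V[G\cap\PP(\sigma)]$. So if $D_r=\emptyset$, then the first option holds by Lemma~\ref{lem:sep}.

Now suppose that $D_r\neq\emptyset$, and work in $V[G]$. For each $a\in\bA$, Lemma~\ref{lem:tree} applies to the forcing $\{a'\in\bA:a'\leq a\}$ and yields a map $k_a$. Let $\BB:=\bA\times\lk$, where $(a',t')\leq(a,t)$ if $a'=a$ and $t'\supseteq t$. Then $\pi(a,t):=k_a(t)$ is a cover by Lemma~\ref{lem:tree}~\ref{tree1}.

\begin{claim*}
$\BB$ satisfies \ref{S4}.
\end{claim*}
\begin{proof}
A strictly decreasing $\kappa$-sequence in $\pi^{-1}(D_n)$ consists of pairs $(a,y\restr\xi)$ for fixed $a\in\bA_\sigma$ and $y\in\kk$ and unboundedly many $\xi<\kappa$. By Lemma~\ref{lem:tree}~\ref{tree2}, its image under $\pi$ generates a generic filter $g$ below $a$ such that $V[G]$ is a $\PP_\lambda$-generic extension of $V[g]$. The union $x$ of the stems is the value of $\sigma$ under the induced $\PP(\sigma)$-generic filter. Since $g$ meets $E_n$, we have $V[g]\models\psi(x,n)$. Hence $x\in X_n$ by \eqref{eq:hom}.
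\end{proof}

By Lemma~\ref{lem:cover} and the claim, $\BB$ is a $\T$-system for $\bar X$. So the second option holds by Theorem~\ref{thm:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
\ref{borel1} follows from Theorem~\ref{thm:main} and Example~\ref{ex:schemes}~\ref{ex:two}.

For \ref{borel2}, suppose that $\alpha\geq3$ and that no $\Sig\alpha$ set separates $X$ from $Y$. Repeat the previous proof for $\T_\alpha$, adding the requirement $q\Vdash\sigma\notin V$ to the definition of $E_n$. Let $W:=(\kk)^V$. In $V[G]$, $W$ has size $\kappa$, so all its subsets are $\Sig2$.

If $D_r=\emptyset$, then Lemma~\ref{lem:sep} yields a $\Sig\alpha$ set $S$ that separates $X\setminus W$ from $Y\setminus W$. But then $(S\setminus W)\cup(X\cap W)$ is a $\Sig\alpha$ set that separates $X$ from $Y$. Hence $D_r\neq\emptyset$. A condition that forces $\sigma\notin V$ has two extensions with incompatible stems. So the resulting system is splitting by Lemma~\ref{lem:cover}, and the second part of Theorem~\ref{thm:red} applies.
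\end{proof}

\section{Variants}\label{sec:variants}

\subsection{A version without large cardinals}

For $\kappa$-Borel sets, \ref{S4} can be arranged in the ground model, since membership has witnesses.

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
\ref{zfc1} $\Rightarrow$ \ref{zfc2}: By Fact~\ref{fact:borel}~\ref{f:univ}, the $\Pii\alpha$ set $P:=\{x:(x,x)\notin\mathcal U_\alpha\}$ is not $\Sig\alpha$ in any closed extension. Let $[\iota]$ witness $P\leqW A$. By Fact~\ref{fact:borel}~\ref{f:abs}, it remains true in closed extensions that for all $x$, the sequence $[\iota](x)$ has length $\kappa$ and $x\in P\Leftrightarrow[\iota](x)\in A$. So $A$ is not $\Sig\alpha$ there.

\ref{zfc2} $\Rightarrow$ \ref{zfc3} is clear.

\ref{zfc3} $\Rightarrow$ \ref{zfc1}: Assumptions~\ref{ass} hold for $\T_\alpha$, the forcing $\PP:=\Col(\kappa,\beth_\alpha(\kappa))$, the set $\mathcal N$ of nice names for elements of $\kk$ and $\PP(\sigma):=\PP$. Let $X_r:=A$, $X_m:=\kk\setminus A$ and
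\[
E_n:=\{(\sigma,q,s)\in\bA:q\Vdash\sigma\in X_n\}.
\]
If $D_r$ were empty, then $A$ would be $\Sig\alpha$ in $\PP$-generic extensions by Lemma~\ref{lem:sep}. Hence $D_r\neq\emptyset$.

Work in $V$. Take trees $T_r$ and $T_m$ for $X_r$ and $X_m$ as in Fact~\ref{fact:borel}~\ref{f:tree}. For each $\sigma\in\mathcal N$, choose a name $\tau_\sigma$ such that $\PP$ forces $(\sigma,\tau_\sigma)\in[T_r]\cup[T_m]$. If $(\sigma,q,s)\in E_n$, then $q$ forces $(\sigma,\tau_\sigma)\in[T_n]$.

Let $\BB$ consist of all pairs $(a,\xi)$ such that $a=(\sigma,q,s)\in\bA$, $\xi\leq\lh(s)$ and $q$ decides $\tau_\sigma\restr\xi$. Let $(a',\xi')<(a,\xi)$ if $a'\leq a$ and $\xi'>\xi$. Since $\PP$ is ${<}\kappa$-closed, the projection from $\BB$ to $\bA$ is a cover. Consider a strictly decreasing $\kappa$-sequence in the preimage of $D_n$. Let $x$ be the union of its stems, and let $y$ be the union of the initial segments of $\tau_\sigma$ that it decides. Then $(x,y)\in[T_n]$, so $x\in X_n$. Thus $\BB$ is a $\T_\alpha$-system by Lemma~\ref{lem:cover}, and $A$ is $\Pii\alpha$-hard by Theorem~\ref{thm:red}.
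\end{proof}

\subsection{Counterexamples}

The next two results mark the limits of our theorems.\footnote{A study of the Wadge hierarchy on generalized Baire spaces by Motto Ros, Pitton and Schlicht is in preparation \cite{MPS}. We have not seen it. We understand that it includes the consistent failure of completeness at the second level, and we claim no priority for the two counterexamples.} The diagonal argument in the first one is that of Rec\l aw; see \cite[Section~3]{Mil95}.

\begin{proposition}
Assume $V=L$, and let $\kappa$ be regular and uncountable. For every $\alpha$ with $2\leq\alpha<\kappa^+$, there is a set in $\Pii\alpha\setminus\Sig\alpha$ that is not $\Pii2$-hard.
\end{proposition}
\begin{proof}
Extend the language of set theory by constants $\dot k$, $\dot x$ and $\dot c_\xi$ for $\xi<\kappa$, and identify sets of sentences with elements of $\kt$. Let $w_0$ consist of $\mathsf{ZF}^-+V{=}L$, the statements that $\dot k$ is an ordinal and $\dot x:\dot k\to\dot k$, and $\dot c_\xi\in\dot c_\eta\in\dot k$ for $\xi<\eta<\kappa$. Since $w_0$ has definable Skolem functions, every complete consistent $w\supseteq w_0$ has a pointwise definable model $M_w$, which is unique up to isomorphism.

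Let $H$ be the set of these $w$ for which $M_w$ is well-founded and every element of $\dot k$ in $M_w$ equals some $\dot c_\xi$. Ill-foundedness is witnessed by countably many sentences, so it is an open condition. Hence $H$ is $\Pii2$. Every $w\in H$ is the theory of an expansion of some $L_\gamma$ by $\kappa$, the ordinals below $\kappa$ and an element of $L_\gamma$. So $H\subseteq L$ holds in all closed extensions.

Define $g:H\to\kk$ by letting $g(w)(\xi)=\eta$ if $w$ contains the sentence $\dot x(\dot c_\xi)=\dot c_\eta$. This map is continuous. It is onto, as one sees from the theories of expansions of $L_{\kappa^+}$. The set
\[
A:=\{w\in H:(g(w),w)\notin\mathcal U_\alpha\}
\]
is $\Pii\alpha$. For each $w\in H$, it differs at $w$ from the section of $\mathcal U_\alpha$ at $g(w)$. So it is not $\Sig\alpha$.

Let $R$ be the $\Pii2$ set of all $x\in\kk$ with unboundedly many nonzero values, and suppose that $[\iota]$ witnesses $R\leqW A$. An $\Add(\kappa,1)$-generic $x$ belongs to $R$. So $[\iota](x)\in H\subseteq L$ by Fact~\ref{fact:borel}~\ref{f:abs}. Hence some $t\in\lk$ decides $[\iota](x)$, and then $[\iota]$ is constant on $N_t$. But $N_t$ meets both $R$ and its complement.
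\end{proof}

\begin{proposition}\label{prop:slo}
For every uncountable $\kappa=\kappa^{<\kappa}$, there are $A,A'\in\Sig2\cap\Pii2$ such that $A\not\leqW A'$ and $\kk\setminus A'\not\leqW A$.
\end{proposition}
\begin{proof}
For $x\in\kk$, let $w(x)\in{}^{\leq\omega}2$ list the parities of the nonzero values of $x$ in order, stopping after the first $\omega$ of them. For $Z\subseteq{}^\omega2$ and $i<2$, let $A(Z,i)$ be the set of all $x$ such that $w(x)$ either lies in $Z$ or has finite length of parity $i$. The sets $\{x:v\subseteq w(x)\}$ are open for all $v\in{}^{\leq\omega}2$. So $A(Z,i)$ is $\Sig2$, and so is its complement $A({}^\omega2\setminus Z,1-i)$.

\begin{claim*}
If $f$ witnesses $A(Z,i)\leqW A(Z',i')$, then $Z$ is a continuous preimage of $Z'$.
\end{claim*}
\begin{proof}
We define $x_s$ with $w(x_s)=s$ for $s\in{}^{<\omega}2$, beginning with $x_\emptyset:=\langle0\rangle^\kappa$. Given $x_s$, let $v_s:=w(f(x_s))$. Choose $t_s\subsetneq x_s$ that contains all nonzero values of $x_s$ and such that $v_s\subseteq w(f(x))$ for all $x\in N_{t_s}$. For $j<2$, let $x_{s\conc\langle j\rangle}:=t_s\conc\langle2+j\rangle\conc\langle0\rangle^\kappa$.

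Exactly one of $x_s$ and $x_{s\conc\langle j\rangle}$ lies in $A(Z,i)$, so $v_s\subsetneq v_{s\conc\langle j\rangle}$. Thus $h(z):=\bigcup_{l<\omega}v_{z\restr l}$ defines a continuous map on ${}^\omega2$. Any $x$ extending $\bigcup_{l<\omega}t_{z\restr l}$ satisfies $w(x)=z$ and $w(f(x))=h(z)$. Hence $Z=h^{-1}(Z')$.
\end{proof}

Let $Z\subseteq{}^\omega2$ be $G_\delta$ but not $F_\sigma$, and let $Z'$ be a Bernstein set. The complement of $Z'$ is not Borel, so it is not a continuous preimage of $Z$. If $Z=h^{-1}(Z')$ for a continuous $h$, then $h(Z)$ is an analytic subset of $Z'$ and hence countable, so $Z$ is $F_\sigma$. Therefore $A:=A(Z,0)$ and $A':=A(Z',0)$ are as required.
\end{proof}

\section{Applications}\label{sec:app}

We work in the model $V[G]$ of Theorem~\ref{thm:borel}. Despite Proposition~\ref{prop:slo}, Wadge's lemma holds there whenever one of the two sets properly belongs to a class given by a scheme. By Example~\ref{ex:schemes}, the next result includes Corollary~\ref{cor:intro}.

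\begin{corollary}\label{cor:wadge}
Let $\Gamma=\Gamma(\T,\chi)$, and let $A\in\Dk$ be a subset of $\kk$.
\begin{enumerate}
\item\label{w1} If $A\notin\check\Gamma$, then $A$ is $\Gamma$-hard.
\item\label{w2} Every $B\in\Gamma\setminus\check\Gamma$ is $\Gamma$-complete, and $B\leqW A$ or $\kk\setminus A\leqW B$.
\end{enumerate}
\end{corollary}
\begin{proof}
For \ref{w1}, let $X_n:=A$ if $\chi(n)=1$ and $X_n:=\kk\setminus A$ otherwise. The first option in $\LSR^\T_\kappa(\bar X)$ says that $\kk\setminus A\in\Gamma$, so the second one holds by Theorem~\ref{thm:main}. Apply it to a family witnessing that a given set $B$ is in $\Gamma$. For $x$ and $n$ as in \eqref{eq:red}, we have $x\in B\Leftrightarrow\chi(n)=1\Leftrightarrow f(x)\in A$.

For \ref{w2}, $B$ is $\Gamma$-complete by \ref{w1}. If $A\notin\check\Gamma$, then $B\leqW A$ by \ref{w1}. Otherwise $\kk\setminus A\in\Gamma$, so $\kk\setminus A\leqW B$.
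\end{proof}

Lusin's separation theorem fails for uncountable $\kappa$, since there are $\mathbf\Delta^1_1(\kappa)$ sets that are not $\kappa$-Borel \cite{FHK14}. In $V[G]$, there is only one obstruction to separation.

\begin{corollary}
Disjoint subsets $X,Y\in\Dk$ of $\kk$ can be separated by a $\kappa$-Borel set if and only if some $\kappa$-Borel set has no continuous reduction to $(X,Y)$. In particular, every subset of $\kk$ in $\Dk$ is either $\kappa$-Borel or hard for the class of all $\kappa$-Borel sets.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:borel} and Lemma~\ref{lem:excl} at every level.
\end{proof}

\section{Outlook}

We do not know the \textbf{consistency strength} of our conclusions. By Theorem~\ref{thm:zfc}, a single incomplete $\Pii\alpha$ set can be made $\Sig\alpha$ by a collapse. It is not clear whether this can be done without collapsing $\kappa^+$.

\begin{problem}
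Is an inaccessible cardinal needed for the statement that for all $1\leq\alpha<\kappa^+$, every set in $\Pii\alpha\setminus\Sig\alpha$ is complete?
\end{problem}

The case $\alpha=2$ follows from the \textbf{open dihypergraph dichotomy} \cite{SS23}, whereas our proof uses the L\'evy collapse itself.

\begin{problem}
Does the $\kappa$-dimensional open dihypergraph dichotomy for all sets in $\Dk$ imply $\LSR^3_\kappa(X,Y)$ for all disjoint $X,Y\in\Dk$?
\end{problem}

Finally, we ask whether Corollary~\ref{cor:wadge} describes the entire \textbf{well-behaved part} of the Wadge order.

\begin{problem}
In $V[G]$, suppose that $B$ is $\kappa$-Borel, $B\not\leqW\kk\setminus B$, and every $\kappa$-Borel set $A$ satisfies $B\leqW A$ or $\kk\setminus A\leqW B$. Is $B$ complete for a class of the form $\Gamma(\T,\chi)$?
\end{problem}

\end{document}
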